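\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Rh}{\widehat{\mathbb R}^n}
\newcommand{\fl}{(-\Delta)^\sigma}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\textbf{Defect measures for the fractional Laplacian and the fractional Nirenberg problem with sign-changing prescribed functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limits of $\fl u_i$ when nonnegative functions $u_i$ converge in $L^1_{loc}$ of an arbitrary open set, for every noninteger $\sigma>0$. This extends a theorem of Du, Jin, Xiong and Yang. For $0<\sigma<1$, we then describe exactly when, and with what profile, solutions of the fractional Nirenberg problem blow up where the prescribed function is negative. We also prove a priori estimates across its zero set, and a compactness theorem for prescribed functions that change sign.
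\end{abstract}

\section{Introduction}

Every blow up argument has a step in which one passes to the limit in the equation. For the Laplacian, local convergence of the functions suffices. For the fractional Laplacian with $0<\sigma<1$, Du-Jin-Xiong-Yang \cite[Theorem 1.1]{DJXY} found that an extra term can appear:
\begin{quote}\it
Let nonnegative $u_i\in L_\sigma(\R^n)$ converge in $C^{2\sigma+\alpha}_{loc}(\R^n)$ to $u\in L_\sigma(\R^n)$. If $\fl u_i$ converges at every point, then its limit is $\fl u-b$ for some constant $b\ge0$.
\end{quote}
We begin with a general form of this result, together with a converse.

Let $n\ge1$ and $\sigma\in(0,\infty)\setminus\mathbb N$. Put
\[
\rho(y)=(1+|y|^2)^{-\frac{n+2\sigma}2},\qquad \|u\|_\sigma=\int_{\R^n}|u|\rho,\qquad L_\sigma(\R^n)=\{u:\|u\|_\sigma<\infty\}.
\]
Let $\fl$ be the Fourier multiplier $|\xi|^{2\sigma}$. For $\phi\in C_c^\infty(\R^n)$ and $y\notin\supp\phi$,
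\begin{equation}\label{eq:off}
\fl\phi(y)=-c_{n,\sigma}\int\frac{\phi(x)\,dx}{|x-y|^{n+2\sigma}},\qquad c_{n,\sigma}=\frac{2^{2\sigma}\sigma\,\Gamma(\frac n2+\sigma)}{\pi^{n/2}\,\Gamma(1-\sigma)} .
\end{equation}
Hence $\fl u$ is defined by duality for $u\in L_\sigma(\R^n)$. The sign of $c_{n,\sigma}$ is $(-1)^{\lfloor\sigma\rfloor}$. On the compact space $\Rh=\R^n\cup\{\infty\}$ we use the kernel
\[
J(x,y)=c_{n,\sigma}\Big(\frac{1+|y|^2}{|x-y|^2}\Big)^{\frac{n+2\sigma}2},\qquad J(x,\infty)=c_{n,\sigma}.
\]
For a finite measure $\nu$ on $\Rh$ and $x\notin\supp\nu$, we set $b_\nu(x)=\int J(x,y)\,d\nu(y)$.

\begin{theorem}\label{thm:conv}
Let $n\ge1$, $\sigma\in(0,\infty)\setminus\mathbb N$, and let $\Omega\subset\R^n$ be open and nonempty. Let $u_i\in L_\sigma(\R^n)$ be nonnegative functions with $u_i\to u$ in $L^1_{loc}(\Omega)$, and set $u=0$ outside $\Omega$. Assume that
\begin{equation}\label{eq:one}
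\inf_i\ c_{n,\sigma}\langle\fl u_i,\phi\rangle>-\infty
\end{equation}
for one nonnegative $\phi\in C_c^\infty(\Omega)$, $\phi\not\equiv0$.
\begin{itemize}
\item[(i)] The sequence is bounded in $L_\sigma(\R^n)$, and $u\in L_\sigma(\R^n)$. Along a subsequence, $(u_i-u)\rho\,dy$ converges weakly on $\Rh$ to a finite measure $\nu\ge0$ supported in $\Rh\setminus\Omega$, and
\begin{equation}\label{eq:limit}
\fl u_i\to\fl u-b_\nu\quad\mbox{in }\mathcal D'(\Omega).
\end{equation}
\item[(ii)] If $\Omega=\R^n$, then $b_\nu$ is the constant $b=c_{n,\sigma}\lim(\|u_i\|_\sigma-\|u\|_\sigma)$. If moreover $\langle\fl u_i,\phi\rangle$ converges, no subsequence is needed.
\item[(iii)] If $u_i\to u$ in $C^{2\sigma+\alpha}_{loc}(\Omega)$ for some $\alpha>0$, then \eqref{eq:limit} holds locally uniformly. In this case $\phi$ may be replaced, in \eqref{eq:one} and in (ii), by the Dirac mass at one point of $\Omega$.
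\end{itemize}
Conversely, every finite measure $\nu\ge0$ on $\Rh\setminus\Omega$ arises in this way, with $u_i\in C_c^\infty(\R^n)$ and $u_i\to0$ in $C^\infty_{loc}(\Omega)$.
\end{theorem}

The case $\Omega=\R^n$, $\sigma<1$ contains the theorem of \cite{DJXY}. Convergence of $\fl u_i$ at all points is reduced to convergence at one point, and $u\in L_\sigma(\R^n)$ becomes a conclusion. The theorem of \cite{DJXY} has been carried over to the fractional $p$-Laplacian with $p>2$ by Zhao \cite{Zhao}, and to the master operator by Chen-Guo-Li-Ouyang \cite{CGLO}. Those works change the operator, whereas we weaken the hypotheses. Our applications need this: we use both a proper subset $\Omega$ and sequences for which $\fl u_i$ concentrates to a Dirac mass.

From now on $\sigma\in(0,1)$. We consider
\begin{equation}\label{eq:main}
\fl u=K(x)u^p\quad\mbox{in }\Omega .
\end{equation}
A \emph{solution} is a nonnegative $u\in L_\sigma(\R^n)\cap C^{2\sigma+\alpha}_{loc}(\Omega)$, for some $\alpha>0$, that satisfies \eqref{eq:main} pointwise.

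For $\sigma=1$ and the critical exponent, Chen-Li \cite{CL97} and Lin \cite{Lin98} bounded solutions both where $K$ is negative and near the zero set of $K$. The first of these bounds fails for $\sigma<1$. Indeed, \cite[Theorem 1.3]{DJXY} gives solutions that tend to infinity on a ball where the coefficients $K_\lambda$ stay uniformly negative. There $K_\lambda$ is defined from the solution, and it is controlled only on a ball. The next theorem describes all blow up of this kind.

\begin{theorem}\label{thm:neg}
Let $n\ge1$ and $p>1$. Let $K_i\to K$ in $C_{loc}(\Omega)$, and let $u_i$ solve \eqref{eq:main} with coefficient $K_i$. Put $M_i=\|u_i\|_\sigma$ and $\Omega_-=\{x\in\Omega:K(x)<0\}$.
\begin{itemize}
\item[(i)] If $K$ is positive at some point of $\Omega$, then $\{M_i\}$ is bounded. If $\{M_i\}$ is bounded, then $\{u_i\}$ is locally uniformly bounded in $\Omega_-$.
\item[(ii)] If $M_i\to\infty$, then there is a probability measure $\nu$ on $\Rh\setminus\Omega_-$ such that, along a subsequence,
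\[
\frac{u_i^p}{M_i}\to\frac{b_\nu}{|K|}>0\quad\mbox{locally uniformly in }\Omega_- .
\]
\end{itemize}
\end{theorem}

Thus blow up at one point of $\Omega_-$ forces blow up on all of $\Omega_-$ at the same rate. A single point where $K>0$ prevents it.

In the remaining theorems, $n\ge2$ and $p=\frac{n+2\sigma}{n-2\sigma}$. The fractional Nirenberg problem asks for positive solutions of
\begin{equation}\label{eq:sphere}
P_\sigma v=Kv^p\quad\mbox{on }\Sp^n,
\end{equation}
where, with $P_\sigma(1)=\Gamma(\frac n2+\sigma)/\Gamma(\frac n2-\sigma)$,
\begin{equation}\label{eq:P}
P_\sigma v(\xi)=P_\sigma(1)v(\xi)+c_{n,\sigma}\,{\rm P.V.}\int_{\Sp^n}\frac{v(\xi)-v(\zeta)}{|\xi-\zeta|^{n+2\sigma}}\,d\zeta .
\end{equation}
In stereographic coordinates, let $H=(\frac2{1+|x|^2})^{\frac{n-2\sigma}2}$. Then $\fl(Hv)=H^pP_\sigma v$ (see \cite{JLX14}), so $u=Hv$ solves \eqref{eq:main} in $\R^n$. Also, $\|u\|_\sigma$ is a constant multiple of $\|v\|_{L^1(\Sp^n)}$. We can now say which prescribed functions on the whole sphere allow the phenomenon of \cite{DJXY}.

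\begin{theorem}\label{thm:iff}
Let $K\in C^2(\Sp^n)$ be negative somewhere. The following are equivalent.
\begin{itemize}
\item[(a)] There are continuous $K_i\to K$ uniformly, and positive solutions of $P_\sigma v_i=K_iv_i^p$, such that $\{v_i\}$ is unbounded on some compact subset of $\{K<0\}$.
\item[(b)] $\max_{\Sp^n}K=0$.
\end{itemize}
If (b) holds and $K(q)=0$, one can arrange that $K_i=K$ outside balls shrinking to $q$, that $K_i\to K$ in $C^{1,\alpha}(\Sp^n)$ for every $\alpha<1$, and that $\min_{\Sp^n}v_i\to\infty$. If in addition $K$ is smooth and vanishes near $q$, one can have $K_i\to K$ in $C^\infty(\Sp^n)$.
\end{theorem}

In general $C^{1,\alpha}$ cannot be improved to $C^2$; see Remark \ref{rem:C2}. Theorem \ref{thm:iff} sharpens \cite[Theorem 1.3]{DJXY} for the Nirenberg exponent. The construction there also covers all other real exponents, which we do not pursue.

The second classical estimate, the one near the zero set of $K$, remains true without any assumption on the solutions at infinity.

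\begin{theorem}\label{thm:zero}
Let $K_i\to K$ in $C^1_{loc}(\Omega)$, and let $u_i$ solve \eqref{eq:main} with coefficient $K_i$. If $x_0\in\Omega$, $K(x_0)\ge0$ and $\nabla K(x_0)\ne0$, then $\{u_i\}$ is uniformly bounded in a neighborhood of $x_0$.
\end{theorem}

Neither condition at $x_0$ can be dropped, as Theorem \ref{thm:iff} with $K=\xi_{n+1}-1$ shows. Our last result is compactness. We say that $K$ satisfies (F) at a critical point $q$ if, in geodesic normal coordinates at $q$,
\[
\nabla K(y)=\nabla Q(y)+o(|y|^{\beta-1}),\qquad \max\{1,n-2\sigma\}<\beta<n,
\]
where $Q\in C^1(\R^n)$ is homogeneous of degree $\beta$, $\nabla Q\neq0$ away from $0$, and no $\xi\in\R^n$ satisfies both
\begin{equation}\label{eq:nondeg}
\int_{\R^n}\frac{\nabla Q(y+\xi)}{(1+|y|^2)^n}\,dy=0\quad\mbox{and}\quad\int_{\R^n}\frac{Q(y+\xi)}{(1+|y|^2)^n}\,dy=0 .
\end{equation}
This is a flatness condition of the type used in \cite{Li95,JLX14}. For example, $Q=\sum a_j|y_j|^\beta$ is allowed if all $a_j\ne0$ and $\sum a_j\ne0$, since the first equation then forces $\xi=0$.

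\begin{theorem}\label{thm:cpt}
Let $K\in C^1(\Sp^n)$. Suppose that $\nabla K\ne0$ on $\{K=0\}$, and that (F) holds at every critical point where $K>0$. Then there is $C=C(n,\sigma,K)$ such that every positive solution of \eqref{eq:sphere} satisfies $1/C\le v\le C$.
\end{theorem}

For positive $K\in C^{1,1}$ and $Q=\sum a_j|y_j|^\beta$, under further conditions on higher derivatives, this bound is due to Jin-Li-Xiong \cite[Theorem 1.2]{JLX14}. See \cite{JLX17,LTWZ} for later results with positive $K$. For sign-changing $K$, Chen-Zhu \cite{CZ} and Barrios-Del Pezzo-Garc\'ia-Meli\'an-Quaas \cite{BDGQ} obtained a priori bounds for subcritical Dirichlet problems, and Xu-Yang \cite{XY} recently proved Liouville theorems motivated by the critical problem. We know of no earlier fractional version of Theorem \ref{thm:zero} on the zero set, or of Theorem \ref{thm:cpt} for sign-changing $K$. We do not address existence.

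For positive $C^1$ coefficients, related local estimates were obtained by moving planes or spheres in \cite{ChenLin} for $\sigma=1$, and in \cite{JY} for integral equations. We use Pohozaev identities instead. Comparing them with the sign of the regular part of a blow up limit is the idea of Schoen-Zhang \cite{SZ} and Li \cite{Li95}, used in the fractional case in \cite{JLX14,JLX17}. Our version needs no classification into isolated and isolated simple blow up points.

Section \ref{sec:conv} contains the proof of Theorem \ref{thm:conv} and some tools. Theorems \ref{thm:neg} and \ref{thm:iff} are proved in Section \ref{sec:neg}, and Theorems \ref{thm:zero} and \ref{thm:cpt} in Section \ref{sec:est}.

\section{Convergence and the defect measure}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
As in \cite{DJXY}, we separate a near part from a far part. We then treat the far part as a measure on $\Rh$.

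{\it Step 1. The bound in $L_\sigma(\R^n)$.} Let $D\Subset\Omega$ be any open set containing $\supp\phi$. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline D$. By \eqref{eq:off}, in $D$ we have
\begin{equation}\label{eq:split}
\fl u_i=\fl(\chi u_i)-T_i,\qquad T_i(x)=\int J(x,y)(1-\chi(y))u_i(y)\rho(y)\,dy .
\end{equation}
Since $\chi u_i\to\chi u$ in $L^1$, the first term converges to $\fl(\chi u)$ in distributions. The inequality $|x-y|^2\le(1+|x|^2)(1+|y|^2)$ gives $J(x,y)/c_{n,\sigma}\ge\rho(x)$. Therefore
\[
c_{n,\sigma}\langle T_i,\phi\rangle\ge c_{n,\sigma}^2\,\|(1-\chi)u_i\|_\sigma\int\rho\phi .
\]
The left side is bounded above by \eqref{eq:one}. Hence $\|u_i\|_\sigma$ is bounded, and $u\in L_\sigma(\R^n)$ by Fatou's lemma.

{\it Step 2. The limit.} Along a subsequence, $u_i\rho\,dy$ converges weakly to a finite nonnegative measure on $\Rh$. Its restriction to $\Omega$ is $u\rho\,dy$. Let $\nu$ be its restriction to $\Rh\setminus\Omega$. The function $(1-\chi(y))J(x,y)$ is continuous on $\overline D\times\Rh$, so
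\begin{equation}\label{eq:T}
T_i\to\int J(\cdot,y)(1-\chi(y))u(y)\rho(y)\,dy+b_\nu\quad\mbox{uniformly on }\overline D .
\end{equation}
Together with \eqref{eq:split} for $u_i$ and for $u$, this proves (i).

If $\Omega=\R^n$, then $\nu$ is a multiple of $\delta_\infty$, and its mass is $\lim(\|u_i\|_\sigma-\|u\|_\sigma)$. If $\langle\fl u_i,\phi\rangle$ converges, then \eqref{eq:limit} gives the same $b$ for every convergent subsequence. This proves (ii). In case (iii), $\chi u_i\to\chi u$ in $C^{2\sigma+\alpha}(\R^n)$, so $\fl(\chi u_i)$ converges uniformly. The arguments above then apply equally to a Dirac mass $\phi$.

{\it Step 3. The converse.} Given $\nu$, move its mass in $\Rh\setminus B_i$ to the point $ie_1$. Mollify the result at scale $1/i$, and call the density $u_i\rho$. Then $u_i\in C_c^\infty(\R^n)$, $\|u_i\|_\sigma=\nu(\Rh)$, and $u_i\rho\,dy\rightharpoonup\nu$. On any compact subset of $\Omega$, $u_i$ vanishes for large $i$.
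\end{proof}

We return to $\sigma\in(0,1)$. The following is a dual form of the known tail estimate for nonnegative supersolutions; compare \cite{DKP,CLWX}.

\begin{lemma}\label{lem:tail}
Let $0\le\phi\in C_c^\infty(\R^n)$, $\phi\not\equiv0$. There are $c,C>0$ such that every nonnegative $u\in L_\sigma(\R^n)$ satisfies
\[
c\|u\|_\sigma\le C\int u\phi-\langle\fl u,\phi\rangle .
\]
\end{lemma}

\begin{proof}
The function $\rho^{-1}\fl\phi$ is continuous on $\Rh$, and it is strictly negative on the compact set $\{\phi=0\}\cup\{\infty\}$. So it is at most $-c$ on an open neighborhood of that set. Off this neighborhood, $\phi$ has a positive lower bound. Thus $\fl\phi\le C\phi-c\rho$ in $\R^n$. Integrate against $u$.
\end{proof}

We recall the standard interior estimates (see \cite{BB,Sil}). Let $n\ge2$, and let $I$ be the fundamental solution of $\fl$, a positive multiple of $|x|^{2\sigma-n}$. If $u\in L_\sigma(\R^n)$ and $\fl u=f\in L^1(B_1)$ in $B_1$, then $u-I*(f1_{B_1})$ is $\sigma$-harmonic in $B_1$, and for every $k$,
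\begin{equation}\label{eq:R1}
\|u-I*(f1_{B_1})\|_{C^k(B_{1/2})}\le C_k(\|u\|_\sigma+\|f\|_{L^1(B_1)}).
\end{equation}
The mapping properties of $I$ then give
\begin{equation}\label{eq:R2}
\begin{aligned}
\|u\|_{C^{\gamma}(B_{1/2})}&\le C(\|u\|_\sigma+\|f\|_{L^\infty(B_1)})&&\mbox{if }0<\gamma<2\sigma,\\
\|u\|_{C^{\gamma+2\sigma}(B_{1/2})}&\le C(\|u\|_\sigma+\|f\|_{C^\gamma(B_1)})&&\mbox{if }\gamma>0\mbox{ and }\gamma,\gamma+2\sigma\notin\mathbb N .
\end{aligned}
\end{equation}
Finitely many applications of \eqref{eq:R1} and Young's inequality give
\begin{equation}\label{eq:R3}
\sup_{B_{1/2}}|u|\le C(A)\|u\|_\sigma\qquad\mbox{if }|f|\le A|u|\mbox{ in }B_1 .
\end{equation}

\section{Blow up where the prescribed function is negative}\label{sec:neg}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
{\it Step 1. If $K$ is positive somewhere, then $M_i$ is bounded.} Choose $\phi$ supported in a ball on which $K_i\ge\kappa>0$ for large $i$. Since $p>1$, Lemma \ref{lem:tail} gives
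\[
cM_i\le\int(Cu_i-\kappa u_i^p)\phi\le C' .
\]

{\it Step 2. On each compact subset of $\Omega_-$, for large $i$,}
\begin{equation}\label{eq:KO}
u_i^p\le C(1+M_i).
\end{equation}
Let $\overline B_r(x_0)\subset\Omega_-$, so that $K_i\le-\kappa<0$ on this ball for large $i$. Put $\zeta(x)=(r^2-|x-x_0|^2)^N$, where $N(p-1)\ge n+2\sigma$. Let $S=\max_{\overline B_r(x_0)}\zeta u_i$. We may assume $S>0$. Let $z$ be a maximum point and $d=r-|z-x_0|$.

In $B_{d/2}(z)$ we have $u_i\le u_i(z)\zeta(z)/\zeta$, with equality at $z$. The Hessian of the right side is bounded there by $Cd^{-2}u_i(z)$. Splitting the integral at $|y-z|=d/2$, we get
\[
\kappa u_i(z)^p\le c_{n,\sigma}{\rm P.V.}\int\frac{u_i(y)-u_i(z)}{|y-z|^{n+2\sigma}}\,dy\le Cd^{-2\sigma}u_i(z)+Cd^{-n-2\sigma}M_i .
\]
Multiply by $\zeta(z)^p$ and use $\zeta(z)\le Cd^N$. This gives $\kappa S^p\le CS+CM_i$, which implies \eqref{eq:KO}. Part (i) follows.

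{\it Step 3. The profile.} Suppose $M_i\to\infty$. By \eqref{eq:KO}, $u_i/M_i\to0$ locally uniformly in $\Omega_-$. These functions have norm one in $L_\sigma(\R^n)$, so \eqref{eq:one} holds for them. Theorem \ref{thm:conv}, applied in $\Omega_-$, gives a subsequence and a probability measure $\nu$ on $\Rh\setminus\Omega_-$.

Fix $x_0\in\Omega_-$ and a cutoff $\chi\in C_c^\infty(\Omega_-)$ equal to $1$ near $x_0$. Set $\omega_i=M_i^{-1/p}\chi u_i$ and $\varepsilon_i=M_i^{1/p-1}\to0$. By \eqref{eq:KO}, $0\le\omega_i<A$ in $\R^n$ for some constant $A$. By \eqref{eq:split} and \eqref{eq:T},
\begin{equation}\label{eq:sing}
\varepsilon_i\fl\omega_i+|K_i|\omega_i^p\to b_\nu\quad\mbox{uniformly near }x_0 .
\end{equation}
Let $x_i\to x_0$ and $r_i=\varepsilon_i^{1/(4\sigma)}$. Take a smooth $\eta\ge0$ with $\eta(0)=0$ and $\eta=A$ outside $B_1$, and put $\eta_i(x)=\eta((x-x_i)/r_i)$. Then $\varepsilon_i|\fl\eta_i|\le C\varepsilon_i^{1/2}$.

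The function $\omega_i-\eta_i$ attains its maximum over $\R^n$ at some $z_i\in B_{r_i}(x_i)$. There
\[
\omega_i(z_i)\ge\omega_i(x_i),\qquad \varepsilon_i\fl\omega_i(z_i)\ge-C\varepsilon_i^{1/2}.
\]
So \eqref{eq:sing} gives $\limsup|K(x_0)|\omega_i(x_i)^p\le b_\nu(x_0)$. A minimum point of $\omega_i+\eta_i$ gives in the same way $\liminf|K(x_0)|\omega_i(x_i)^p\ge b_\nu(x_0)$. Since $x_0$ and $x_i\to x_0$ were arbitrary, (ii) follows.
\end{proof}

Let $v$ be a positive solution of \eqref{eq:sphere} with $K\ge-A$. Evaluating \eqref{eq:P} at a minimum point of $v$, and using $|\xi-\zeta|\le2$, we obtain
\begin{equation}\label{eq:min}
\|v\|_{L^1(\Sp^n)}\le C(n,\sigma)\big(\min v+A(\min v)^p\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume (a). Integrating the equation gives $\int K_iv_i^p=P_\sigma(1)\int v_i>0$, so $\max K\ge0$. Theorem \ref{thm:neg}(i), applied in stereographic charts, excludes $\max K>0$. Thus (b) holds. Now assume (b), and let $K(q)=0$.

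{\it Step 1. Flattening $K$.} Let $\eta_r$ be a standard cutoff, equal to $1$ on the geodesic ball $B_r(q)$ and supported in $B_{2r}(q)$. Put $K^r=(1-\eta_r)K\le0$. Since $K(q)=0$ and $\nabla K(q)=0$, we have $\|\eta_rK\|_{C^1}\le Cr$ and $\|\eta_rK\|_{C^2}\le C$. So $K^r\to K$ in $C^{1,\alpha}$ for all $\alpha<1$. If $K$ vanishes near $q$, then $K^r=K$ for small $r$.

{\it Step 2. An auxiliary equation.} Fix $r$ and $0\le\phi\in C_c^\infty(B_r(q))$, $\phi\not\equiv0$. For $\lambda\ge1$, let $v_\lambda$ minimize the strictly convex, coercive functional
\[
\frac12\int vP_\sigma v+\frac1{p+1}\int|K^r||v|^{p+1}-\lambda\int\phi v\qquad\mbox{on }H^\sigma(\Sp^n).
\]
Replacing $v$ by $|v|$ does not increase the functional. Hence $v_\lambda\ge0$ and
\[
P_\sigma v_\lambda=K^rv_\lambda^p+\lambda\phi .
\]
The kernel of $P_\sigma^{-1}$ is a positive multiple of $|\xi-\zeta|^{2\sigma-n}$, so $v_\lambda\le\lambda P_\sigma^{-1}\phi\le C\lambda$. By \eqref{eq:R2}, $v_\lambda$ is a classical solution. It is positive, since at a zero \eqref{eq:P} would give $P_\sigma v_\lambda<0$.

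{\it Step 3. Absorbing the source term.} The functions $V_\lambda=v_\lambda/\lambda$ are uniformly bounded, and $P_\sigma V_\lambda=\phi$ in $B_r(q)$. So they are bounded in $C^k_{loc}(B_r(q))$ for every $k$.

We claim that $V_\lambda\ge c>0$ on $\supp\phi$, uniformly in $\lambda$. Otherwise some weak-$*$ limit $V\ge0$ solves $P_\sigma V=\phi$ in $B_r(q)$ and vanishes at a point of $\supp\phi$. At that point, \eqref{eq:P} and $\phi\ge0$ force $V\equiv0$. This contradicts $\phi\not\equiv0$.

Consequently
\[
P_\sigma v_\lambda=K_\lambda v_\lambda^p,\qquad K_\lambda:=K^r+\lambda^{1-p}\phi V_\lambda^{-p},
\]
and $K_\lambda-K^r\to0$ in $C^\infty(\Sp^n)$ as $\lambda\to\infty$. Also $K_\lambda=K$ outside $B_{2r}(q)$. Since $\|v_\lambda\|_{L^1}\ge c\lambda$, \eqref{eq:min} shows that $\min v_\lambda\to\infty$. Taking $r_i\to0$ and then $\lambda_i$ large enough proves (a) and the remaining assertions.
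\end{proof}

\section{A priori estimates for sign-changing prescribed functions}\label{sec:est}

In this section $n\ge2$, $m=n-2\sigma$ and $p=\frac{n+2\sigma}m$, so that $p+1=\frac{2n}m$. We quote two Liouville theorems.
\begin{itemize}
\item[(L1)] Every bounded positive solution of $\fl U=U^p$ in $\R^n$ is a \emph{bubble}, that is, a positive multiple of $(1+\lambda^2|y-y_0|^2)^{-m/2}$ with $\lambda>0$. It satisfies $U=I*U^p$. See \cite[Theorem 1.5]{JLX14} and \cite{CLO,Li04}.
\item[(L2)] The equation $\fl w=y_1w^p$ has no bounded positive solution in $\R^n$. See \cite[Theorem 1]{BDGQ}, and \cite{CZ} for $\sigma\ge\frac12$.
\end{itemize}

We use the Pohozaev identities in integral form, in the spirit of \cite{JLX17}. Let $\psi\in C^1_c(\R^n)$, let $W\ge0$ be $C^1$ near $\supp\psi$, and put $F=\psi W^p$ and $g=W-I*F$. The energy $\int F\,(I*F)$ is unchanged by translations of $F$ and by the dilations $t^{\frac{n+2\sigma}2}F(tx)$. Differentiating gives
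\[
\int F\,\nabla(I*F)=0,\qquad \int F\,\big(x\cdot\nabla+\tfrac m2\big)(I*F)=0 .
\]
Substitute $I*F=W-g$ and integrate by parts, using $\frac n{p+1}=\frac m2$. We obtain
\begin{equation}\label{eq:Poh}
\int\nabla\psi\,W^{p+1}=-(p+1)\int F\nabla g,\qquad
\int x\cdot\nabla\psi\,W^{p+1}=-(p+1)\int F\big(x\cdot\nabla g+\tfrac m2g\big).
\end{equation}
Suppose next that $u=Hv$, where $v$ solves \eqref{eq:sphere} with $K\in C^1(\Sp^n)$. Then $u=I*(Ku^p)$ and $u+|x||\nabla u|\le C(1+|x|)^{-m}$. This decay justifies the same computation with $\psi=K$ and $g=0$, which gives the Kazdan-Warner identities
\begin{equation}\label{eq:KW}
\int_{\R^n}\nabla K\,u^{p+1}=0,\qquad\int_{\R^n}x\cdot\nabla K\,u^{p+1}=0 .
\end{equation}

The first lemma removes the constant $b$ from bounded blow up limits. The same issue arises, for instance, in \cite{CTW}.

\begin{lemma}\label{lem:limit}
Let $w_i$ solve $\fl w_i=k_iw_i^p$ in $B_{R_i}$, where $R_i\to\infty$, $w_i(0)=1$ and $w_i\le C$ in $B_{R_i}$. Suppose that $k_i\to k$ in $C^1_{loc}(\R^n)$ and that $k\ge0$ in a half space. Then a subsequence converges locally uniformly to a bounded positive solution of $\fl w=kw^p$ in $\R^n$.
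\end{lemma}

\begin{proof}
By Lemma \ref{lem:tail}, $\|w_i\|_\sigma$ is bounded. By \eqref{eq:R2}, a subsequence converges in $C^{2\sigma+\alpha}_{loc}$ to a bounded $w\ge0$ with $w(0)=1$. Theorem \ref{thm:conv} gives $\fl w=kw^p+b$ with $b\ge0$. Choose a test function $\phi\ge0$, $\phi\not\equiv0$, such that $\phi(\cdot/R)$ is supported in the half space for large $R$. Testing with it gives $bR^n\le CR^{n-2\sigma}$, so $b=0$. Finally $w>0$, since at a zero we would have $\fl w<0$.
\end{proof}

The next lemma is the main step. Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$.

\begin{lemma}\label{lem:bubble}
Let $L_i\to\infty$, $k_i\in C^1(B_{L_i})$, and let $w_i$ solve $\fl w_i=k_iw_i^p$ in $B_{L_i}$. Suppose that $k_i\to1$ and $w_i\to U$ locally uniformly, where $U$ is a bubble, and that
\[
w_i\le2U,\qquad|k_i|+L_i|\nabla k_i|\le C\qquad\mbox{in }B_{L_i}.
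\]
Put $W_i(x)=L_i^mw_i(L_ix)$ and $\chi_i(y)=\chi(y/L_i)$. Then $\|W_i\|_\sigma\le C$ and
\begin{equation}\label{eq:trans}
\Big|\int\chi_i\nabla k_i\,w_i^{p+1}\Big|\le CL_i^{-m-1}.
\end{equation}
Assume in addition that, for each fixed $R>1$ and all large $i$, the equation and the bound $w_i+|k_i|\le C$ hold in $B_{RL_i}$. Assume also that, with $k_i^-=\max\{-k_i,0\}$,
\begin{equation}\label{eq:extra}
L_i^m\int\chi_i\,y\cdot\nabla k_i\,w_i^{p+1}\to0,\qquad\int_{B_{RL_i}}k_i^-w_i^p\to0 .
\end{equation}
Then $w_i/U\to1$ uniformly on $\{L_i\le|y|\le RL_i\}$, for every $R>1$.
\end{lemma}

\begin{proof}
{\it Step 1. Estimates in the unit ball.} With $\kappa_i(x)=k_i(L_ix)$, we have
\[
\fl W_i=f_i:=L_i^{-2\sigma}\kappa_iW_i^p=L_i^n(k_iw_i^p)(L_ix).
\]
In $B_1$, $W_i\le C|x|^{-m}$ and $|f_i|\le CL_i^nU(L_ix)^p$. By dominated convergence,
\[
\|f_i\|_{L^1(B_1)}\le C,\qquad \int_{B_1}|x||f_i|\to0,\qquad \int_{B_1}f_i\to a:=\int_{\R^n}U^p>0 .
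\]
In particular $f_i\rightharpoonup a\delta_0$ in $B_1$. Lemma \ref{lem:tail} gives $\|W_i\|_\sigma\le C$. Since $\kappa_i$ is bounded in $C^1(B_1)$, iterating \eqref{eq:R2} shows that each $W_i$ belongs to $C^1(B_1)$, and that $\{W_i\}$ is bounded in $C^1_{loc}(B_1\setminus\{0\})$.

Put $g_i=W_i-I*(\chi f_i)$. Then $\|g_i\|_\sigma\le C$, and $\fl g_i=(1-\chi)f_i$ is bounded in $C^1(B_{3/4})$. Hence $g_i$ is bounded in $C^1(\overline B_{1/2})$.

Apply \eqref{eq:Poh} with $\psi=L_i^{-2\sigma}\chi\kappa_i$. The terms containing $\nabla\chi$ are $O(L_i^{-2\sigma})$. In the other terms we change variables to $y=L_ix$, and find
\[
L_i^{m+1}\int\chi_i\nabla k_i\,w_i^{p+1}=O(1),\qquad L_i^m\int\chi_i\,y\cdot\nabla k_i\,w_i^{p+1}=-na\,g_i(0)+o(1).
\]
The first relation is \eqref{eq:trans}. From now on assume the additional hypotheses. The second relation then gives $g_i(0)\to0$.

{\it Step 2. The limit in $L^1_{loc}(\R^n)$.} By \eqref{eq:extra}, $f_i^-\to0$ in $L^1_{loc}(\R^n)$. Since $\|W_i\|_\sigma\le C$, $\int f_i\phi$ is bounded for each test function $\phi$. So $f_i$ is bounded in $L^1_{loc}(\R^n)$. Convolution with $I$ is compact from $L^1(B_R)$ to $L^1_{loc}$. Thus, by \eqref{eq:R1}, along a subsequence $W_i\to W\ge0$ in $L^1_{loc}(\R^n)$ and $f_i\rightharpoonup\mu\ge0$, with $\mu=a\delta_0$ in $B_1$. By Theorem \ref{thm:conv}, $W\in L_\sigma(\R^n)$ and $\fl W=\mu+b$ for some $b\ge0$.

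Let $g=W-aI$. Then $g_i\to g$ uniformly on $B_{1/2}$, and
\[
g(0)=0,\qquad g\ge-aI,\qquad\fl g=(\mu-a\delta_0)+b\ge0\quad\mbox{in }\R^n .
\]
Any mollification of $g$ is a smooth supersolution whose lower limit at infinity is nonnegative. It therefore cannot have a negative minimum. So $g\ge0$. In $B_1$ we have $\fl g=b$, so $g$ is smooth there, and
\[
0\le b=\fl g(0)=-c_{n,\sigma}\int\frac{g(x)}{|x|^{n+2\sigma}}\,dx .
\]
Hence $g\equiv0$, $b=0$ and $\mu=a\delta_0$. It follows that $W_i\to aI$ in $L^1_{loc}(\R^n)$ and $f_i\to0$ in $L^1_{loc}(\R^n\setminus\{0\})$. These limits do not depend on the subsequence.

{\it Step 3. Uniform convergence.} Let $B$ be a ball such that the closure of the concentric ball $2B$ avoids $0$, and put $\varepsilon_i=\int_{2B}|f_i|\to0$. Since $w_i\le C$ and $p>n/m$,
\[
|f_i(x)|\le CL_i^nw_i(L_ix)^{n/m}=CW_i(x)^{n/m}\quad\mbox{in }2B .
\]
Let $d(x)=\operatorname{dist}(x,\partial B)$ and $S_i=\max_{\overline B}d^mW_i$. For $x\in B$, we have $|f_i|\le C(S_id(x)^{-m})^{n/m}$ in $B_{d(x)/2}(x)$. Use \eqref{eq:R1} in $2B$, and apply the elementary inequality $|I*F|\le C\|F\|_\infty^{m/n}\|F\|_1^{2\sigma/n}$ to the part of $f_i$ in $B_{d(x)/2}(x)$. This gives
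\[
W_i(x)\le C\varepsilon_i^{2\sigma/n}S_i\,d(x)^{-m}+C\varepsilon_i\,d(x)^{-m}+C .
\]
Thus $S_i\le\frac12S_i+C$ for large $i$. So $W_i$ and $f_i$ are locally bounded in $\R^n\setminus\{0\}$, and by \eqref{eq:R2}, $W_i\to aI$ locally uniformly there. Since $U=I*U^p$, the functions $L_i^mU(L_ix)$ have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Suppose that, along a subsequence, $u_i(x_i')\to\infty$ with $x_i'\to x_0$. We use a standard selection of points (compare \cite{PQS}). Given $\theta>0$, put $r_i=u_i(x_i')^{-\theta/2}$. Let $x_i$ maximize $(r_i-|x-x_i'|)u_i(x)^\theta$ on $\overline B_{r_i}(x_i')$, and call the maximum $2R_i$. Then $x_i\to x_0$, $A_i:=u_i(x_i)\to\infty$, $R_i\to\infty$, and
\begin{equation}\label{eq:select}
u_i\le2^{1/\theta}A_i\quad\mbox{in }B_{R_iA_i^{-\theta}}(x_i).
\end{equation}

{\it Case 1. $K(x_0)>0$.} Take $\theta=\frac1{m+1}$, and define
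\begin{equation}\label{eq:rescale}
\ell_i=\big(K_i(x_i)A_i^{p-1}\big)^{-\frac1{2\sigma}},\qquad w_i(y)=\frac{u_i(x_i+\ell_iy)}{A_i},\qquad k_i(y)=\frac{K_i(x_i+\ell_iy)}{K_i(x_i)} .
\end{equation}
Then $\fl w_i=k_iw_i^p$, and $\ell_i$ is comparable to $A_i^{-2/m}$. Let $\Lambda_i=A_i^{-\theta}/\ell_i$, which is comparable to $\ell_i^{-\frac{m+2}{2(m+1)}}$. With $e=\nabla K(x_0)/|\nabla K(x_0)|$, for large $i$ we have in $B_{\Lambda_i}$
\[
w_i\le C,\qquad\tfrac12\le k_i\le2,\qquad c\ell_i\le e\cdot\nabla k_i\le|\nabla k_i|\le C\ell_i .
\]
By Lemma \ref{lem:limit} and (L1), a subsequence of $w_i$ converges to a bubble $U$. Let $L_i$ be the largest $r\le\Lambda_i$ such that $w_i\le2U$ in $B_r$. Then $L_i\to\infty$ and $L_i\ell_i\to0$. The $e$-component of \eqref{eq:trans} gives
\[
\ell_i\le CL_i^{-m-1}.
\]
Therefore $L_i/\Lambda_i\le C\ell_i^{\frac m{2(m+1)}}\to0$. In particular, $w_i=2U$ at some point of $\partial B_{L_i}$. On the other hand, $\int|y|U^{p+1}<\infty$ because $n\ge2$, so
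\[
L_i^m\int\chi_i|y||\nabla k_i|w_i^{p+1}\le CL_i^m\ell_i\le C/L_i\to0 .
\]
All hypotheses of Lemma \ref{lem:bubble} hold. Hence $w_i/U\to1$ on $\partial B_{L_i}$, a contradiction.

{\it Case 2. $K(x_0)=0$.} Take $\theta=\frac{p-1}{2\sigma+1}$. For $s>0$, the function $s^{1/\theta}u_i(x_i+sy)$ solves \eqref{eq:main} with coefficient $s^{-1}K_i(x_i+sy)$. Put $t_i=A_i^{\theta}K_i(x_i)$.

Suppose that a subsequence of $t_i$ converges to a finite $t$. Choose $s=A_i^{-\theta}$. The coefficients converge in $C^1_{loc}(\R^n)$ to $t+\nabla K(x_0)\cdot y$. By \eqref{eq:select} and Lemma \ref{lem:limit}, the equation with this coefficient has a bounded positive solution in $\R^n$. After a rigid motion and multiplication by a constant, this contradicts (L2).

Hence $|t_i|\to\infty$. Now choose $s=|K_i(x_i)|\to0$. The rescaled solutions take the value $|t_i|^{1/\theta}\to\infty$ at the origin. Along a subsequence, their coefficients converge in $C^1_{loc}(\R^n)$ to $\pm1+\nabla K(x_0)\cdot y$. The plus sign is excluded by Case 1. With the minus sign, the limit is negative at the origin and positive at some other point. This is excluded by Theorem \ref{thm:neg}(i), applied in a large ball.
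\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
We may assume that $K$ is positive somewhere, since otherwise there are no positive solutions. Let $Z$ be the set of critical points in $\{K\ge0\}$. It is compact and contained in $\{K>0\}$. Its points are isolated by (F), so it is finite.

By Theorems \ref{thm:neg}(i) and \ref{thm:zero}, the solutions are uniformly bounded on compact subsets of $\Sp^n\setminus Z$. Then \eqref{eq:R3} gives, for every solution $v$ and every compact $E\subset\Sp^n\setminus Z$,
\begin{equation}\label{eq:away}
\max_Ev\le C(E)\|v\|_{L^1(\Sp^n)} .
\end{equation}
Suppose that there are solutions with $\max v_i=v_i(\xi_i)\to\infty$. Along a subsequence, $\xi_i\to q\in Z$.

{\it Step 1. Rescaling at the maximum.} Project stereographically from a point outside $Z$, and translate the coordinates so that $q$ becomes $0$. At $0$, the change from normal coordinates has a similarity as its differential. So (F) still holds, with $Q$ replaced by its composition with that similarity. Since $\beta>1$ and $\nabla K$ is bounded, $|\nabla K(x)|\le C|x|^{\beta-1}$ on all of $\R^n$.

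Let $u_i=Hv_i$, with $H$ translated accordingly. Let $x_i\to0$ correspond to $\xi_i$, and put $A_i=u_i(x_i)$. Define $\ell_i,w_i,k_i$ by \eqref{eq:rescale} with $K_i=K$. Then
\[
w_i(y)\le H(x_i+\ell_iy)/H(x_i)\le C,\qquad |k_i|\le C,\qquad|\nabla k_i|\le C\ell_i\qquad\mbox{in }\R^n .
\]
By Lemma \ref{lem:limit} and (L1), along a subsequence $w_i\to U$, where $U$ is a bubble with $U\le U(0)=1$. So $U=(1+\lambda^2|y|^2)^{-m/2}$ for some $\lambda>0$.

Put $\tau_i=|x_i|+\ell_i$ and $\delta_i=\ell_i\tau_i^{\beta-1}$. We may assume that $(x_i/\tau_i,\ell_i/\tau_i)\to(z,t)$, where $|z|+t=1$. Then
\begin{equation}\label{eq:grad}
\delta_i^{-1}|\nabla k_i(y)|\le C(1+|y|)^{\beta-1},\qquad\delta_i^{-1}\nabla k_i(y)\to\frac{\nabla Q(z+ty)}{K(0)} .
\end{equation}
Note that $(1+|y|)^\beta U^{p+1}$ is integrable, because $\beta<n$.

{\it Step 2. We have $w_i\le CU$ in $\R^n$.} Let $L_i$ be the largest $r\le1/\ell_i$ such that $w_i\le2U$ in $B_r$. Then $L_i\to\infty$, and the first part of Lemma \ref{lem:bubble} applies. We verify \eqref{eq:extra}.

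By \eqref{eq:grad}, the first quantity in \eqref{eq:extra} is $O(L_i^m\delta_i)$. If $t>0$, then $L_i^m\delta_i\le C\ell_i^{\beta-m}\to0$. If $t=0$, dominated convergence gives
\[
\delta_i^{-1}\int\chi_i\nabla k_i\,w_i^{p+1}\to\frac{\nabla Q(z)}{K(0)}\int U^{p+1}\ne0 .
\]
In this case \eqref{eq:trans} yields $L_i^m\delta_i\le C/L_i\to0$.

For the second quantity, pass to a subsequence on which either $L_i\ell_i\to0$ or $L_i\ell_i\ge c>0$. In the first case, $k_i>0$ in $B_{RL_i}$ for large $i$. In the second, $L_i^m$ is comparable to $A_i^2$, so the bound $\|W_i\|_\sigma\le C$ means that
\begin{equation}\label{eq:L1}
\|v_i\|_{L^1(\Sp^n)}\le C/A_i .
\end{equation}
By \eqref{eq:away}, $v_i\le C/A_i$ on $\{K\le0\}$. Therefore
\[
\int_{\R^n}k_i^-w_i^p\,dy\le CA_i\int_{\R^n}K^-u_i^p\,dx\le CA_i^{1-p}\int_{\R^n}H^p\,dx\to0 .
\]

Lemma \ref{lem:bubble} now gives $w_i/U\to1$ on $\partial B_{L_i}$. By the maximality of $L_i$, we must have $L_i=1/\ell_i$ for large $i$. In particular, \eqref{eq:L1} holds. Fix $R>1$ such that $Z\subset B_{R/2}$. The lemma gives $w_i\le2U$ in $B_{R/\ell_i}$ for large $i$. For $|y|\ge R/\ell_i$, \eqref{eq:away} and \eqref{eq:L1} give
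\[
w_i(y)\le CA_i^{-2}H(x_i+\ell_iy)\le C|y|^{-m}\le CU(y).
\]

{\it Step 3. The contradiction.} By \eqref{eq:KW},
\[
\int\nabla k_i\,w_i^{p+1}=0,\qquad\int y\cdot\nabla k_i\,w_i^{p+1}=0 .
\]
Divide by $\delta_i$. Step 2 and \eqref{eq:grad} allow us to pass to the limit, and we get
\[
\int\nabla Q(z+ty)\,U^{p+1}\,dy=0,\qquad\int y\cdot\nabla Q(z+ty)\,U^{p+1}\,dy=0 .
\]
The first identity excludes $t=0$, since $\nabla Q(z)\neq0$ when $|z|=1$. The two identities and Euler's relation $x\cdot\nabla Q=\beta Q$ give $\int Q(z+ty)U^{p+1}\,dy=0$. Since $U^{p+1}=(1+\lambda^2|y|^2)^{-n}$, both equations in \eqref{eq:nondeg} hold with $\xi=\lambda z/t$. This contradicts (F), and proves the upper bound.

{\it Step 4. The lower bound.} At a maximum point of $v$, \eqref{eq:P} gives $P_\sigma(1)v\le Kv^p$, so $\max v\ge c$. By the upper bound and \eqref{eq:R3}, $\|v\|_{L^1(\Sp^n)}\ge c$. Then \eqref{eq:min} gives $\min v\ge c$.
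\end{proof}

\begin{remark}\label{rem:C2}
Let $K=\xi_{n+1}-1$, so that $\max K=0$, and suppose $K_i\to K$ in $C^2(\Sp^n)$. For large $i$, $K_i$ has a critical point near each pole. After composing with M\"obius maps that tend to the identity, we may assume that these points are the poles. Then $|\nabla K_i-\nabla K|\le o(1)|\nabla K|$ on $\Sp^n$. In stereographic coordinates from the north pole, this gives $x\cdot\nabla K_i>0$ for $x\ne0$. By \eqref{eq:KW}, there is no positive solution with coefficient $K_i$. Thus convergence in $C^{1,\alpha}$ in Theorem \ref{thm:iff} cannot be replaced by convergence in $C^2$.
\end{remark}

\end{document}
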